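\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cd}{\mathcal D}
\newcommand{\cp}{\mathcal P}
\newcommand{\bd}{\mathbf{B}^{\mathbf 2}}
\newcommand{\xd}{\mathbf{x}^{\mathbf 2}}
\newcommand{\der}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof for the Milstein-type scheme]{A short convergence proof
for the Milstein-type scheme without L\'evy area terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deya, Neuenkirch and Tindel on the
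simplified Milstein scheme for equations driven by a fractional Brownian motion
with Hurst parameter $H>1/3$. For $C^3_b$ coefficients and $1/3<\ga<H$, it states
that the error in $\ga$-H\"older norm is almost surely
$O(\sqrt{\log n}\,n^{-(H-\ga)})$. The proof applies one a priori bound to the pair
formed by the solution and the rescaled error. It uses no Wong--Zakai
approximation, no continuity theorem for the It\^o map or the flow, and no Wiener
chaos theory. All the error estimates are proved in the text.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $B=(B^{(1)},\dots,B^{(m)})$ be a fractional Brownian motion (fBm) with Hurst
parameter $H\in(1/3,1)$. Its components are independent continuous centered
Gaussian processes starting at $0$, and the increments $\der B_{st}=B_t-B_s$
satisfy $\E|\der B^{(i)}_{st}|^2=|t-s|^{2H}$. We are interested in the rough
differential equation
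\begin{equation}\label{eq:sde}
dY_t=\sum_{i=1}^m\si^{(i)}(Y_t)\,dB^{(i)}_t,\quad t\in[0,T],\qquad Y_0=a\in\R^d .
\end{equation}

Put $h=T/n$, $t_k=kh$ and $\cp_n=\{t_0,\dots,t_n\}$. Davie \cite{Da} showed that
the second order Taylor scheme on $\cp_n$ converges to $Y$. That scheme requires
the iterated integrals of $B$, which are hard to sample. Deya, Neuenkirch and
Tindel \cite{DNT} therefore studied a variant built from the increments alone:
$Z^n_0=a$ and
\begin{equation}\label{eq:scheme}
Z^n_{t_{k+1}}=Z^n_{t_k}+\sum_{i=1}^m\si^{(i)}(Z^n_{t_k})\,\der B^{(i)}_{t_kt_{k+1}}
+\frac12\sum_{i,j=1}^m\cd^{(i)}\si^{(j)}(Z^n_{t_k})\,
\der B^{(i)}_{t_kt_{k+1}}\der B^{(j)}_{t_kt_{k+1}},
\end{equation}
where $\cd^{(i)}=\sum_l\si^{(i)}_l\partial_l$. Between grid points, $Z^n$ is
interpolated linearly. With the norm
\[
\|f\|_{\ga,\infty,T}=\sup_{0\le t\le T}|f_t|
+\sup_{0\le s<t\le T}\frac{|f_t-f_s|}{|t-s|^\ga},
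\]
their main result is the following.

\begin{theorem}[{\cite[Theorem 1.1]{DNT}}]\label{thm:main}
Let $1/3<\ga<H$, and let $\si\in C^3(\R^d;\R^{d\times m})$ be bounded together
with its derivatives. There is an almost surely finite random variable
$\eta=\eta_{H,\ga,\si,T}$ such that
\[
\|Y-Z^n\|_{\ga,\infty,T}\le\eta\,\sqrt{\log n}\;n^{-(H-\ga)}
\qquad\text{for all }n>1 .
\]
\end{theorem}

The proof in \cite{DNT} passes through the Wong--Zakai equation, which is driven
by the linear interpolation of $B$. To compare that equation with \eqref{eq:sde},
it combines the Lipschitz continuity of the It\^o map, the area estimates of
\cite{NTU}, the equivalence of moments on a Wiener chaos and a two-parameter
Garsia lemma. A second error analysis, based on the stability of the flow,
compares the Wong--Zakai equation with \eqref{eq:scheme}.

Later work has concentrated on the supremum norm, where the rate is essentially
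$2H-1/2$ for $H\le1/2$. For Wong--Zakai approximations see Friz and Riedel
\cite{FR}, and also the simpler bounds of Riedel and Xu \cite{RX}. For the scheme
\eqref{eq:scheme} with smoother coefficients see Huang \cite{Hu} and Aida and
Naganuma \cite{AN}; the case $H>1/2$ is treated in \cite{HHW}. These finer results
need more machinery, and we do not recover them. Our aim is to prove
Theorem~\ref{thm:main}, in its full range, with as little as possible.

The argument has two steps. First, \eqref{eq:scheme} is Davie's scheme with the
L\'evy area shifted by the increments of a path $A^n$, which is defined only on
the grid. Conditioning on one component of $B$ bounds the moments of these
increments. As the grid has at most $n^2$ pairs of points, a union bound then
controls the H\"older norm of $A^n$.

Second, for $h^{H-\ga}\le\la\le1$ we consider the pair
\[
u=\bigl(Y,\ \la^{-1}(Z^n-Y)\bigr).
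\]
Up to harmless terms, $u$ follows Davie's scheme again. The new vector fields are
difference quotients of $\si$, so their $C^2$ norms are locally bounded uniformly
in $\la$. An a priori bound on $u$ is therefore already an error bound of order
$\la$, and no separate stability estimate is needed.

\begin{remark}\label{rem:credit}
Several ingredients have earlier sources. Lemma~\ref{lem:apriori} and its
inductive proof are a variant of Davie's a priori bound \cite[Section~3]{Da}.
Davie also applies his bound to the scheme coupled with its derivative in the
initial value. Our pair $u$ is a finite difference version of that idea, arranged
so that it also absorbs the area error and the local error. Liu and Tindel
\cite{LT}, for a first order scheme, and Aida and Naganuma \cite{AN} already avoid
the Wong--Zakai equation by perturbing Davie's scheme. The idea that the
normalised error is part of a uniformly bounded rough path is central to
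\cite{LT}. The dyadic expansion of the area is classical, see \cite{CQ} for fBm,
and sharp $L^2$ bounds for $A^n$ are in \cite{NTU,LT}. No estimate from these
papers is assumed below.
\end{remark}

Section~\ref{sec:setting} recalls the meaning of \eqref{eq:sde}.
Section~\ref{sec:area} contains the probabilistic estimates, and
Section~\ref{sec:disc} contains the deterministic argument and the proof of the
theorem. Apart from the construction of the area and of $Y$, the only result we
quote is Fernique's theorem. The appendix checks that the proof covers the
analytic construction of the area used in \cite{DNT}.

\section{Increments and differential equations}\label{sec:setting}

\subsection{Increments}
For functions $f$ of one time variable and $g$ of two, and for $I\subset[0,T]$, set
\[
\der f_{st}=f_t-f_s,\qquad \der g_{srt}=g_{st}-g_{sr}-g_{rt},\qquad
\|g\|_{\mu,I}=\sup_{s,t\in I,\ s<t}\frac{|g_{st}|}{|t-s|^\mu}.
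\]
We omit $I$ when $I=[0,T]$. For vector fields $V=(V^{(1)},\dots,V^{(m)})$ and an
$m\times m$ matrix $M$, write
\[
\cd V(u)M=\sum_{i,j=1}^m (V^{(j)})'(u)\,V^{(i)}(u)\,M(i,j).
\]
Thus $\cd V(u)(p\otimes q)=V'(u)[V(u)p]\,q$ for $p,q\in\R^m$. The dependence of
constants on dimensions is not indicated. The letter $\theta$ denotes almost
surely finite random variables that do not depend on $n$.

\subsection{Equations driven by fBm}
The L\'evy area $\bd$ of $B$ is the matrix valued process determined by
$\bd_{st}(i,j)+\bd_{st}(j,i)=\der B^{(i)}_{st}\der B^{(j)}_{st}$ for all $i,j$ and by
\begin{equation}\label{eq:riemann}
\bd_{st}(i,j)=\lim_{|\Pi|\to0}\ \sum_{[u,v]\in\Pi}\der B^{(i)}_{su}\,\der B^{(j)}_{uv}
\qquad\text{for }i<j .
\end{equation}
The limit is in probability, over partitions $\Pi$ of $[s,t]$. There is a version
such that, almost surely,
\begin{equation}\label{eq:rp}
\der\bd_{srt}=\der B_{sr}\otimes\der B_{rt},\qquad
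\|\der B\|_\alpha+\|\bd\|_{2\alpha}<\infty\quad\text{for all }0<\alpha<H .
\end{equation}
See \cite[Section 10.2]{FH} for $H\le1/2$. For $H>1/2$, \eqref{eq:riemann} is a
Young integral.

The solution of \eqref{eq:sde} is the path $Y$ with $Y_0=a$ such that
\begin{equation}\label{eq:sol}
\der Y_{st}=\si(Y_s)\,\der B_{st}+\cd\si(Y_s)\,\bd_{st}+R^Y_{st},\qquad
\|R^Y\|_{3\alpha}<\infty\quad\text{for all }0<\alpha<H .
\end{equation}
This is Davie's formulation. It is equivalent to the formulation by controlled
paths \cite{Gu} used in \cite{DNT}, in which $R^Y$ is the term produced by the
sewing map; see \cite[Theorem 8.3 and Proposition 8.10]{FH}. We use nothing about
$Y$ beyond \eqref{eq:sol}.

\section{Approximation of the L\'evy area}\label{sec:area}

In this section $1/3<\ga<H$ is fixed and $\beta=\max(H,2\ga)$. Note that
$1/2<\beta<H+\ga<2H$.

\subsection{Preliminary tools}

\begin{lemma}\label{lem:cov}
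Let $\zeta_1,\dots,\zeta_M$ be the increments of one component of $B$ over
consecutive intervals of length $\Delta$. Then, for all real $c_1,\dots,c_M$,
\[
\E\Bigl|\sum_kc_k\zeta_k\Bigr|^2\le2\,\Delta^{2H}M^{2\beta-1}\sum_kc_k^2 .
\]
\end{lemma}

\begin{proof}
We have $\E[\zeta_k\zeta_l]=\Delta^{2H}\rho(|k-l|)$, where $\rho(0)=1$ and
$2\rho(k)=(k+1)^{2H}-2k^{2H}+(k-1)^{2H}$ for $k\ge1$. Since $x^{2H}$ is convex or
concave, the $\rho(k)$ with $k\ge1$ have a common sign. Their absolute values
therefore telescope:
\[
1+2\sum_{k=1}^{M-1}|\rho(k)|=1+\bigl|M^{2H}-(M-1)^{2H}-1\bigr| .
\]
This is at most $2$ if $H\le1/2$, and at most $2HM^{2H-1}$ if $H>1/2$. In both
cases it is at most $2M^{2\beta-1}$. Now use $|c_kc_l|\le(c_k^2+c_l^2)/2$.
\end{proof}

The next lemma is the only source of the logarithm in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:cell}
For all $n>1$ we have
$\max_{k<n}\|\der B\|_{\ga,[t_k,t_{k+1}]}\le\theta\sqrt{\log n}\;h^{H-\ga}$.
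\end{lemma}

\begin{proof}
Fernique's theorem \cite{Fe} states that if $S$ is the supremum of the absolute
values of a countable centered Gaussian family and $S<\infty$ almost surely, then
$\E\,e^{cS^2}<\infty$ for some $c>0$. It applies to $S=\|\der B\|_{\ga,[0,1]}$.
By stationarity and scaling, each $\|\der B\|_{\ga,[t_k,t_{k+1}]}$ has the law of
$h^{H-\ga}S$. Hence the maximum over $k$ exceeds $h^{H-\ga}\sqrt{3c^{-1}\log n}$
with probability at most $n\cdot n^{-3}\,\E\,e^{cS^2}$. The Borel--Cantelli lemma
concludes.
\end{proof}

\subsection{The accumulated area error}
Define $A^n:\cp_n\to\R^{m\times m}$ by $A^n_0=0$ and
\[
\der A^n_{t_kt_{k+1}}=\bd_{t_kt_{k+1}}
-\tfrac12\,\der B_{t_kt_{k+1}}\otimes\der B_{t_kt_{k+1}} .
\]

\begin{proposition}\label{prop:area}
For all $n\ge1$ we have $\|\der A^n\|_{2\ga,\cp_n}\le\theta\,h^{H-\ga}$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We show that, for $p\ge2$ and $s<t$ in $\cp_n$,
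\begin{equation}\label{eq:moment}
\|\der A^n_{st}\|_{L^p}\le C_p\,h^{2H-\beta}|t-s|^\beta .
\end{equation}
As $A^n$ is antisymmetric, it suffices to treat an entry $(i,j)$ with $i<j$. For
$\ell\ge0$, cut $[s,t]$ into $M=(t-s)/\Delta$ intervals of length
$\Delta=2^{-\ell}h$. Let $\xi_1,\dots,\xi_M$ and $\zeta_1,\dots,\zeta_M$ be the
increments of $B^{(i)}$ and $B^{(j)}$ over these intervals, and put
\[
Q_0=-\frac12\sum_k\xi_k\zeta_k,\qquad\qquad
Q_\ell=\sum_{k\text{ even}}\xi_{k-1}\zeta_k\quad(\ell\ge1).
\]
The Riemann sum in \eqref{eq:riemann} vanishes for the trivial partition, and
splitting an interval $[u,v]$ at $w$ adds $\der B^{(i)}_{uw}\der B^{(j)}_{wv}$ to
it. Halving each grid cell repeatedly, we obtain
$\der A^n_{st}(i,j)=\sum_{\ell\ge0}Q_\ell$ in probability.

Given $B^{(i)}$, the variable $Q_\ell$ is centered Gaussian, and by
Lemma~\ref{lem:cov} its variance is at most
$2\Delta^{2H}M^{2\beta-1}\sum_k\xi_k^2$. Let $g_p$ be the $L^p$ norm of a standard
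normal variable. Minkowski's inequality gives
$\|\sum_k\xi_k^2\|_{L^{p/2}}\le g_p^2M\Delta^{2H}$, so
\[
\|Q_\ell\|_{L^p}\le\sqrt2\,g_p^2\,\Delta^{2H}M^\beta
=\sqrt2\,g_p^2\,(2^{-\ell}h)^{2H-\beta}|t-s|^\beta .
\]
Since $\beta<2H$, summing over $\ell$ proves \eqref{eq:moment}.

\smallskip\noindent
\emph{Step 2.} Let $\Theta_n=h^{-(H-\ga)}\|\der A^n\|_{2\ga,\cp_n}$ and
$\nu=H+\ga-\beta>0$. There are at most $n^2$ pairs $s<t$ in $\cp_n$, and
$\beta\ge2\ga$. Hence \eqref{eq:moment} yields
$\E\,\Theta_n^p\le C_{p,T}\,n^{2-\nu p}$. For $p>3/\nu$ this is summable in $n$,
so $\sum_n\Theta_n^p<\infty$ almost surely. Take $\theta=\sup_n\Theta_n$.
\end{proof}

\section{Discretising the equation}\label{sec:disc}

\subsection{The Milstein scheme with a perturbed area}
This subsection is deterministic. Let $1/3<\ga\le1$ and $K\ge1$. We are given
$x:\cp_n\to\R^m$ and $m\times m$ matrices $\xd_{st}$, for $s<t$ in $\cp_n$, such that
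\begin{equation}\label{eq:driver}
\der\xd_{srt}=\der x_{sr}\otimes\der x_{rt},\qquad
\|\der x\|_{\ga,\cp_n}\le K,\qquad\|\xd\|_{2\ga,\cp_n}\le K .
\end{equation}
A \emph{block} is a set of consecutive points of $\cp_n$.

\begin{lemma}\label{lem:apriori}
There are $\tau,C_1>0$, depending only on $K$ and $\ga$, with the following
property. Let $I$ be a block of length at most $\tau$ with first point $s_0$. Let
$u:I\to\R^l$ and $w:I\to\R^{m\times m}$. Let $V\in C^2(\R^l;\R^{l\times m})$, and
let $W$ be a $C^1$ function on $\R^l$ whose values are linear maps
$\R^{m\times m}\to\R^l$. Define $R$ by
\[
\der u_{st}=V(u_s)\,\der x_{st}+\cd V(u_s)\,\xd_{st}+W(u_s)\,\der w_{st}+R_{st},
\]
and assume that
\begin{itemize}
\item[(i)] $V,V',V'',W,W'$ are bounded by $K$ on the closed unit ball $U$ centered
at $u_{s_0}$;
\item[(ii)] $\|\der w\|_{2\ga,I}\le K$, and $|R_{st}|\le Kh^{3\ga}$ for consecutive
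points $s,t$ of $I$.
\end{itemize}
Then $|\der u_{st}|\le C_1|t-s|^\ga\le1$ for all $s<t$ in $I$.
\end{lemma}

\begin{proof}
Call a pair $s<t$ in $I$ \emph{good} if $|R_{st}|\le L|t-s|^{3\ga}$, where $L\ge K$
is chosen below. We require $L\tau^\ga\le1$, so in particular $\tau\le1$. If
$(s,t)$ is good and $u_s\in U$, then
\begin{equation}\label{eq:good}
|\der u_{st}-V(u_s)\,\der x_{st}|\le C_1|t-s|^{2\ga},\qquad
|\der u_{st}|\le C_1|t-s|^\ga,
\end{equation}
where $C_1$ depends only on $K$. We also require $C_1\tau^\ga\le1$. Then $u_t\in U$
whenever $(s_0,t)$ is good, so it suffices to prove that all pairs are good.

Suppose not, and take a pair $(s,t)$ that is not good, with $t$ minimal and then
$s$ maximal. By (ii), $t-s\ge2h$. So there is $r\in I$ between $s$ and $t$ such
that $r-s$ and $t-r$ are both at most $\frac23(t-s)$. The pair $(r,t)$ is good, and
so is every pair ending before $t$. Hence $u_s,u_r\in U$, and \eqref{eq:good} holds
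for $(s,r)$. The first relation in \eqref{eq:driver} gives
\begin{align*}
\der R_{srt}={}&\bigl\{V(u_r)-V(u_s)-V'(u_s)[V(u_s)\der x_{sr}]\bigr\}\,\der x_{rt}\\
&+\bigl\{\cd V(u_r)-\cd V(u_s)\bigr\}\,\xd_{rt}
+\bigl\{W(u_r)-W(u_s)\bigr\}\,\der w_{rt}.
\end{align*}
By \eqref{eq:good} and Taylor's formula in $U$, the first brace is
$O(|t-s|^{2\ga})$ and the other two are $O(|t-s|^\ga)$. Thus
$|\der R_{srt}|\le C_2|t-s|^{3\ga}$, where $C_2$ depends only on $K$. With
$q=(2/3)^{3\ga-1}<1$ we get
\[
|R_{st}|\le L|r-s|^{3\ga}+L|t-r|^{3\ga}+C_2|t-s|^{3\ga}\le(qL+C_2)\,|t-s|^{3\ga}.
\]
Choose $L=\max(K,C_2/(1-q))$ and $\tau=\max(L,C_1)^{-1/\ga}$. Then $(s,t)$ is good,
a contradiction.
\end{proof}

Applied to the rescaled difference of two paths, the lemma becomes an error
estimate.

\begin{proposition}\label{prop:error}
Let $\si$ be as in Theorem~\ref{thm:main}. There are $\ep_0,C>0$, depending only on
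$K,\ga,\si,T$, such that the following holds for $h,\ep\in(0,\ep_0]$. Let
$y,z:\cp_n\to\R^d$ and $A:\cp_n\to\R^{m\times m}$ satisfy $y_0=z_0$,
$\|\der A\|_{2\ga,\cp_n}\le K\ep$ and, for consecutive points $s,t$ of $\cp_n$,
\begin{align}
\der y_{st}&=\si(y_s)\,\der x_{st}+\cd\si(y_s)\,\xd_{st}+R^y_{st},
\qquad|R^y_{st}|\le K\ep h^{3\ga},\label{eq:y}\\
\der z_{st}&=\si(z_s)\,\der x_{st}+\cd\si(z_s)\,(\xd_{st}-\der A_{st}).\label{eq:z}
\end{align}
Then $\|\der(z-y)\|_{\ga,\cp_n}\le C\ep$.
\end{proposition}

\begin{proof}
\emph{Step 1: the rescaled system.} Let $e=z-y$. For $\la\in[\ep,1]$ put
$u=(y,e/\la)$ and $w=A/\la$, and for $(b,v)\in\R^d\times\R^d$ define
\[
V(b,v)=\Bigl(\si(b),\ \frac{\si(b+\la v)-\si(b)}{\la}\Bigr),\qquad
W(b,v)=\bigl(0,\ -\cd\si(b+\la v)\bigr).
\]
Differentiation along $V^{(i)}$ moves $b$ with velocity $\si^{(i)}(b)$, and it moves
$b+\la v$ with velocity $\si^{(i)}(b+\la v)$. Therefore
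\[
\cd V(b,v)=\Bigl(\cd\si(b),\ \frac{\cd\si(b+\la v)-\cd\si(b)}{\la}\Bigr).
\]
Subtracting \eqref{eq:y} from \eqref{eq:z}, we see that for consecutive $s,t$ the
remainder of Lemma~\ref{lem:apriori} is $R_{st}=(R^y_{st},-R^y_{st}/\la)$. Hence
$|R_{st}|\le2Kh^{3\ga}$, and also $\|\der w\|_{2\ga,\cp_n}\le K$.

The second component of $V$ equals $\int_0^1\si'(b+r\la v)[v]\,dr$. Since
$\si\in C^3_b$ and $\la\le1$, the functions $V,V',V'',W,W'$ are bounded on
$\{|v|\le2\}$, uniformly in $\la$. This set contains the closed unit ball around
$u_{s_0}$ whenever $|e_{s_0}|\le\la$. We may thus apply Lemma~\ref{lem:apriori},
with $K$ enlarged by an amount depending on $K$ and $\si$ only. It gives $\tau$ and
$C_1$, independent of $\la$, $\ep$ and $n$, such that for every block $I$ of length
at most $\tau$ with first point $s_0$,
\begin{equation}\label{eq:block}
|e_{s_0}|\le\la\quad\Longrightarrow\quad
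\|\der e\|_{\ga,I}\le C_1\la\quad\text{and}\quad\max_{t\in I}|e_t|\le2\la .
\end{equation}

\noindent
\emph{Step 2: iteration.} Let $J=\lceil2T/\tau\rceil$ and
$\ep_0=\min(\tau,2^{-J})$. Cut $\cp_n$ into blocks $I_0,I_1,\dots$ of
$\lfloor\tau/h\rfloor$ steps, where the last may be shorter and neighbours share an
endpoint. A full block has length in $[\tau/2,\tau]$, so there are at most $J$
blocks. Starting from $e_0=0$, apply \eqref{eq:block} successively to $I_j$ with
$\la=2^j\ep\le1$. Adding the resulting bounds gives
$\|\der e\|_{\ga,\cp_n}\le C_12^J\ep$.
\end{proof}

\subsection{Application to fBm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a sample point at which \eqref{eq:rp}, \eqref{eq:sol}, Lemma~\ref{lem:cell} and
Proposition~\ref{prop:area} hold, and put $\ep=h^{H-\ga}$.

\smallskip\noindent
(i) \emph{On the grid.} Take $(x,\xd,y,z,A)=(B,\bd,Y,Z^n,A^n)$. Then \eqref{eq:z}
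is exactly the scheme \eqref{eq:scheme}. Since $H+2\ga<3H$, relation \eqref{eq:sol}
gives $|R^Y_{t_kt_{k+1}}|\le\theta h^{H+2\ga}=\theta\ep h^{3\ga}$. Together with
\eqref{eq:rp} and Proposition~\ref{prop:area}, this verifies the hypotheses of
Proposition~\ref{prop:error} with a constant $K$ independent of $n$. So, for all
large $n$,
\begin{equation}\label{eq:grid}
\|\der(Y-Z^n)\|_{\ga,\cp_n}\le\theta\ep .
\end{equation}

\noindent
(ii) \emph{Inside a cell.} Let $I=[t_k,t_{k+1}]$. By \eqref{eq:rp} and
\eqref{eq:sol}, $|\der Y_{st}-\si(Y_s)\der B_{st}|\le\theta|t-s|^H$. Hence
Lemma~\ref{lem:cell} gives
\[
\|\der Y\|_{\ga,I}\le\|\si\|_\infty\|\der B\|_{\ga,I}+\theta\ep
\le\theta\ep\sqrt{\log n}.
\]
As $Z^n$ is affine on $I$, \eqref{eq:grid} gives
\[
\|\der Z^n\|_{\ga,I}=h^{-\ga}|\der Z^n_{t_kt_{k+1}}|\le\|\der Y\|_{\ga,I}+\theta\ep .
\]
Thus $\|\der(Y-Z^n)\|_{\ga,I}\le\theta\ep\sqrt{\log n}$, uniformly in $k$.

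\smallskip\noindent
(iii) \emph{Conclusion.} Every interval $[s,t]$ splits into at most one interval
with endpoints in $\cp_n$ and at most two intervals that each lie in a cell. Hence
$\|\der(Y-Z^n)\|_\ga\le\theta\ep\sqrt{\log n}$ for large $n$. The same bound holds
for $\sup_t|Y_t-Z^n_t|$, because $Y_0=Z^n_0$. For the finitely many remaining $n$,
the norm $\|Y-Z^n\|_{\ga,\infty,T}$ is finite. Therefore the random variable
\[
\eta=\sup_{n>1}\ \frac{n^{H-\ga}}{\sqrt{\log n}}\,\|Y-Z^n\|_{\ga,\infty,T}
\]
is almost surely finite.
\end{proof}

\begin{remark}
The proof uses bounds on $\si$ and its derivatives only within distance $3$ of the
range of $Y$. The theorem therefore holds for every $\si\in C^3$ for which
\eqref{eq:sol} has a solution on $[0,T]$. This extension is stated in \cite{DNT} as
a consequence of localisation.
\end{remark}

\section{Appendix: The analytic L\'evy area}

In \cite{DNT}, $\bd$ is defined by Unterberger's method \cite{Un} instead of
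\eqref{eq:riemann}, and it again satisfies \eqref{eq:rp}. We used
\eqref{eq:riemann} only to obtain \eqref{eq:moment}, so it is enough to check
\eqref{eq:moment} for this definition.

Here $(B,\bd)$ is the $L^p$ limit, as $\kappa\downarrow0$, of smooth centered
Gaussian processes $B^\kappa$ with independent components, together with their
classical iterated integrals. The derivative of a component of $B^\kappa$ is
stationary. Its covariance at lag $r$ is a positive constant, depending only on
$H$, times
\[
\operatorname{Re}\,(\kappa-{\rm i}r)^{2H-2}
=\frac1{\Gamma(2-2H)}\int_0^\infty\cos(r\omega)\,e^{-\kappa\omega}\,
\omega^{1-2H}\,d\omega .
\]
So for a real step function $f$, the variance of $\int f\,dB^{\kappa,(i)}$ is
$c_H\int_0^\infty|\hat f(\omega)|^2e^{-\kappa\omega}\omega^{1-2H}d\omega$ with
$c_H>0$. This increases as $\kappa\downarrow0$, and is thus bounded by its limit,
the variance of $\int f\,dB^{(i)}$. Hence Lemma~\ref{lem:cov} and the bound
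$\E\,\xi_k^2\le\Delta^{2H}$ hold for $B^\kappa$. So do \eqref{eq:riemann} and the
antisymmetry of $A^n$, by smoothness. Step~1 of Proposition~\ref{prop:area} now
gives \eqref{eq:moment} for $B^\kappa$, with a constant independent of $\kappa$,
and we let $\kappa\downarrow0$.

\end{document}
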